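\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\Lin}{\mathcal L}
\newcommand{\Tr}{\mathcal T}
\newcommand{\nin}{n_{\mathrm{in}}}
\newcommand{\Cin}{C_{\mathrm{in}}}
\newcommand{\Tk}{T_{\mathrm{kin}}}
\newcommand{\Tm}{T_{\mathrm{max}}}
\newcommand{\app}{\psi_{\mathrm{app}}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[A short proof of almost sharp wave kinetic theory]{A short proof of almost sharp wave kinetic theory for the Zakharov--Kuznetsov equation with $d\ge 3$}
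\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the viscous Zakharov--Kuznetsov equation with Gaussian initial data on a torus of period $L$ in dimension $d\ge3$. We give a short proof of X.~Ma's theorem that the energy spectrum is described by the three-wave kinetic equation up to time $L^{-\varepsilon}\Tk$. Once the interaction times are ordered, every Feynman diagram is estimated by a dimension count and a single lattice sum. The same estimate controls the approximate solution and the linearization around it. We also compute the first correction to the spectrum at all wave numbers, including its viscous damping.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the Zakharov--Kuznetsov (ZK) equation with viscosity,
\begin{equation}\tag{ZK}\label{eq.ZK}
\partial_t\psi+\Delta\partial_{x_1}\psi-\nu\Delta\psi=\lambda\,\partial_{x_1}(\psi^2).
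\end{equation}
Ma \cite{Ma} derived its wave kinetic equation for $d\ge3$, on a time interval that misses the kinetic time by an arbitrarily small power of the period. Our purpose is to prove that theorem by a much shorter argument.

\subsection{Wave turbulence theory}
Wave turbulence theory predicts how the energy of a weakly nonlinear random wave is distributed among its Fourier modes; see \cite{Naz}. For a quadratic equation, energy is exchanged within resonant triples. Write $k=(k_x,k_\perp)\in\R\times\R^{d-1}$ and
\[
\Lambda(k)=k_x|k|^2,\qquad \Omega_k(p)=\Lambda(p)+\Lambda(k-p)-\Lambda(k).
\]
With time measured in kinetic units, the spectrum of \eqref{eq.ZK} is expected to follow
\begin{equation}\tag{WKE}\label{eq.WKE}
\begin{gathered}
\partial_tn=\K(n):=\K_+(n)-\K_-(n),\\
\K_+(n)(k)=k_x^2\int_{\R^d}n(p)\,n(k-p)\,\delta(\Omega_k(p))\,dp,\\
\K_-(n)(k)=2k_x\,n(k)\int_{\R^d}(k_x-p_x)\,n(p)\,\delta(\Omega_k(p))\,dp.
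\end{gathered}
\end{equation}
If $k_x\ne0$, then $0$ is a regular value of $\Omega_k$ (Appendix \ref{sec.app}), so the integrals are well defined. If $k_x=0$, we set $\K_\pm(n)(k)=0$. The prediction concerns the \emph{inertial range} of wave numbers, where viscosity is weak. Beyond it lies the \emph{dissipation range}.

\subsection{The setup}\label{sec.setup}
We work on the torus of period $L$ and write
\[
\psi(t,x)=L^{-d}\sum_{k\in\Z_L^d}\psi_k(t)e^{2\pi ik\cdot x},\qquad \Z^d_L=L^{-1}\Z^d .
\]
As in \cite{Ma}, $\nabla$ is normalized to multiply $e^{2\pi ik\cdot x}$ by $ik$. Restoring the factors $2\pi$ only rescales $t$, $\lambda$ and $\nu$ by constants.

Let $\nin\in C_0^\infty(\R^d)$ be even, with $0\le\nin\le\Cin$, and let its support have diameter at most $D$. By evenness the support lies in $\{|k|\le D/2\}$. The initial data are $\psi_k(0)=\xi_k=\sqrt{\nin(k)}\,\eta_k$. The $\eta_k$ are standard complex Gaussians, independent apart from the relation $\eta_{-k}=\overline{\eta_k}$, and $\eta_0$ is a standard real Gaussian. Thus
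\begin{equation}\label{eq.cov}
\E\,\xi_p\xi_q=\nin(p)\mathbf 1_{p+q=0}.
\end{equation}

Put $\alpha=\lambda L^{-d/2}$ and $z(k)=i\Lambda(k)-\nu|k|^2$, and define
\begin{equation}\label{eq.B}
\B(f,g)_k(t)=i\alpha L^{-d/2}k_x\int_0^te^{(t-s)z(k)}(f*g)_k(s)\,ds,\qquad (f*g)_k=\sum_{p+q=k}f_pg_q .
\end{equation}
We study the equation
\begin{equation}\label{eq.duhamel}
\psi=\psi^{(0)}+\B(\psi,\psi),\qquad \psi^{(0)}_k(t)=e^{(i\Lambda(k)-\mu|k|^2)t}\xi_k,\qquad \mu\in\{\nu,0\}.
\end{equation}
For $\mu=\nu$ this is Duhamel's formula for \eqref{eq.ZK}. For $\mu=0$ it is the integral equation analysed in \cite{Ma}, which amounts to adding the force $-\nu\Delta\psi^{(0)}$ to the right side of \eqref{eq.ZK}. We treat both cases at once.

By the standard contraction and energy arguments, \eqref{eq.duhamel} has a unique maximal smooth solution, which continues as long as it stays bounded. It satisfies
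\begin{equation}\label{eq.apriori}
\|\psi(t)\|_{\ell^2}^2\le(1+D^2L^2)\|\xi\|_{\ell^2}^2 .
\end{equation}
Indeed, the nonlinearity conserves the $\ell^2$ norm, so this norm is nonincreasing if $\mu=\nu$. If $\mu=0$, we use that the zero mode is constant and that $|k|\ge1/L$ for the other modes:
\[
\frac d{dt}\|\psi\|_{\ell^2}^2\le\nu\sum_k|k|^2\big(|\xi_k|^2-|\psi_k|^2\big)\le\nu L^{-2}\big((1+D^2L^2)\|\xi\|_{\ell^2}^2-\|\psi\|_{\ell^2}^2\big).
\]
We do not assume global smoothness. After a possible blow-up time, $\psi$ may be continued in any measurable way that respects \eqref{eq.apriori}, for instance by zero.

\subsection{Statement of the results}

\begin{thm}\label{th.main}
Let $d\ge3$, and fix $\varepsilon,c>0$ and $\nin$ as above. Set $\Tk=1/(4\pi\alpha^2)$ and $\Tm=L^{-\varepsilon}\alpha^{-2}$. Assume that $\Tm\ge1$ and
\begin{equation}\label{eq.hyp}
\alpha^{-1}\le L^{1/2},\qquad \nu\ge c^2\Tm^{-1}.
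\end{equation}
Let $\psi$ solve \eqref{eq.duhamel}, and put $n^{(0)}(t,k)=e^{-2\mu t|k|^2}\nin(k)$. For large $L$ the following statements hold uniformly in $k\in\Z_L^d$ and in $t$, $\alpha$, $\nu$.
\begin{enumerate}
\item For $0\le t\le\Tm$ we have $\E|\psi_k(t)|^2\le2\Cin$. For every $M$ there is $N$ such that
\begin{equation}\label{eq.expansion}
\E|\psi_k(t)|^2=n^{(0)}(t,k)+n^{(1)}(t,k)+\dots+n^{(N)}(t,k)+O(L^{-M}),
\end{equation}
where the $n^{(j)}$ are the explicit quantities \eqref{eq.nj}.

\item Let $l_d=(\nu\Tm)^{1/2}$ and $\theta=\varepsilon/4$. Assume that $D\le C_2l_d^{-1}$ for a fixed constant $C_2$, and that $L^\varepsilon\le t\le\Tm$. Then
\begin{equation}\label{eq.higher}
n^{(j)}(t,k)=O\big(L^{-\theta}t/\Tk\big)\qquad(j\ge2),
\end{equation}
and
\begin{equation}\label{eq.full}
\begin{split}
n^{(1)}(t,k)=\frac1{\Tk}\int_0^t\Big[&e^{-2\nu|k|^2(t-s)}\K_+\big(n^{(0)}(s)\big)(k)\\
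&-e^{-(\nu+\mu)|k|^2(t-s)}\K_-\big(n^{(0)}(s)\big)(k)\Big]ds+O\Big(L^{-\theta}\frac t{\Tk}\Big).
\end{split}
\end{equation}
In the inertial range and the dissipation range we have, for any $\epsilon_1>0$,
\begin{equation}\label{eq.inertial}
n^{(1)}(t,k)=
\begin{cases}
\dfrac t{\Tk}\K(\nin)(k)+O\Big(L^{-\theta}\dfrac t{\Tk}\Big)+O\Big(\epsilon_1\dfrac t{\Tk}\Big),&|k|\le\epsilon_1l_d^{-1},\\[2ex]
0,&|k|\ge2C_2l_d^{-1}.
\end{cases}
\end{equation}
If $\mu=0$, the last error term is at most $2\pi\epsilon_1^2\Cin^2D^{d-1}t/\Tk$.
\end{enumerate}
\end{thm}

The range of parameters is that of \cite[Theorem 1.1]{Ma}, where $\Tm\ge1$ is implicit. The next three remarks explain where the printed statement there needs adjustment, and how it follows from ours.

\begin{rem}
In \cite{Ma} the leading term of \eqref{eq.expansion} is $\nin(k)$. This is correct for $\mu=0$, the equation used in that proof. For \eqref{eq.ZK} itself the factor $e^{-2\nu t|k|^2}$ cannot be dropped, because $\nu\Tm\ge c^2$. In that case the main term of \eqref{eq.full} is the first Picard correction for the damped equation $\partial_tn=-2\nu|k|^2n+\Tk^{-1}\K(n)$.
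\end{rem}

\begin{rem}
The kinetic time in \cite{Ma} is $1/(8\pi\alpha^2)$. The value $4\pi$ in \eqref{eq.full} reflects the identity $\int_\R4\omega^{-2}\sin^2(t\omega/2)\,d\omega=2\pi t$. We show below that $\K(\nin)(k)=O(|k_x|)$. Hence \eqref{eq.inertial} holds with either value, the difference being absorbed by the term $O(\epsilon_1t/\Tk)$.
\end{rem}

\begin{rem}
The last error in \eqref{eq.inertial} is written in \cite{Ma} as $C_d\,\epsilon_1\mathrm{Err}_D(k_x)\Tm/\Tk$, for an explicit function $\mathrm{Err}_D\ge D^{d+1}$. The size of $\nin$ has to enter somewhere, since $n^{(1)}$ and $\K(\nin)$ are quadratic in $\nin$ and this bound is not. Theorem \ref{th.main} gives the bound in both cases with a constant depending on the fixed data. For $\mu=0$ it gives it with the absolute constant $2\pi$ as soon as $\epsilon_1\le D^2/\Cin^2$.
\end{rem}

\subsection{Ideas of the proof}
We keep the outer scheme of \cite{Ma}: expand in trees, and invert the linearized operator by bounding one of its high powers. The simplification lies in the estimates.

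\subsubsection{Time ordering}
A second moment of tree terms is a sum over diagrams with $2l$ branching nodes. We order all their times. The time integral is then a convolution of exponentials, and Laplace inversion gives one denominator for each node. The viscosity appears in that denominator and absorbs the derivative at the same node. This replaces the two inductive integrations by parts and the dyadic decomposition in time of \cite{Ma}.

\subsubsection{The dimension count}
The wave numbers of a diagram are linear forms in $l+1$ variables, and one form is fixed by the output wave number $k$. Visit the nodes from the latest to the earliest. Each node reveals at most one new form, so exactly $l$ nodes reveal one. At such a node we sum the denominator over the new wave number, at a cost $\log L$. At each other node we bound it by its supremum, at a cost $t$. The result is $(\alpha^2t\log L)^l$. This replaces the edge-cutting algorithm of \cite{Ma}. It needs no decomposition in $k_x$ or in the values of $\Omega_k$.

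\subsubsection{The linearized operator}
We measure its kernel in $L^2$ with respect to the input time. That time becomes one more ordered time in the diagram, so the same estimate applies. Our norms are controlled by second moments. Markov's inequality therefore suffices, and no nets or exponential tail bounds are needed.

\subsubsection{The main term}
Poisson summation turns the lattice sum into an integral. The function $\Omega_k$ is a quadratic form plus a constant, so a dilation compares its level sets. A reflection makes the comparison uniform as $k\to0$.

\subsection{Notation}
\underline{Constants:} Implicit constants, and the lower bound for $L$, may depend on $d,\varepsilon,c,C_2,D,\nin$, on $M,N,K$ and on the trees under discussion. They do not depend on $L,\alpha,\nu,t,k,\epsilon_1$.

\underline{Abbreviations:} We write $\jb k=1+|k|$, $T=\Tm$ and $\rho=(\alpha^2T\log L)^{1/2}$. For large $L$,
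\begin{equation}\label{eq.param}
1\le T\le L^{1-\varepsilon},\qquad\rho\le L^{-\varepsilon/3},\qquad\alpha\le1,\qquad\alpha^2/\nu\le1 .
\end{equation}

\underline{Gaussian facts:} We use two classical results \cite[Chapters 1 and 5]{Jan}. Wick's theorem says that the expectation of a product of centered jointly Gaussian variables is the sum, over all pairings of the factors, of the products of covariances. Hypercontractivity says that $\E|P|^4\le C_m(\E|P|^2)^2$ for any polynomial $P$ of degree at most $m$ in such variables.

\subsection{A short survey of earlier work}
(1) \underline{Derivation of kinetic equations:} The first rigorous result for a nonlinear wave equation is that of Lukkarinen and Spohn \cite{LS}, at equilibrium. Out of equilibrium, the nonlinear Schr\"odinger equation was treated on short times in \cite{BGHS}, almost up to the kinetic time in \cite{CG,DH1}, and at the kinetic time in \cite{DH2}. See \cite{GH} for forcing and dissipation, and \cite{ACG} for quadratic nonlinearities.

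(2) \underline{KdV type equations:} The ZK equation goes back to \cite{ZK}. Staffilani and Tran \cite{ST} reach the kinetic time for a lattice version with noise. For \eqref{eq.ZK}, the only earlier proof we know is \cite{Ma}. A recent method without diagrams \cite{AHS} treats the Benjamin--Ono equation and relies on its integrability.

(3) \underline{Sources of the method:} From \cite{Ma} we take the Neumann series argument, the use of viscosity against the loss of a derivative, and the observation that the multiplier $k_x$ cancels the factor $|k_x|^{-1}$ in the volume bound of Lemma \ref{lem.volume}(1). Trees with a distinguished leaf represent powers of the linearized operator in \cite{DH2,Ma}. Time ordering and the resolvent formula come from \cite{EY,LS} and are used in \cite{CG}, which also removes exceptional data by Chebyshev's inequality. Our dimension count is a linear algebra form of the choice of free momenta by a spanning tree in \cite{LS}; see \cite{BC,Zah} for related uses of spanning trees and ranks. What we add is that these tools, applied with the viscosity kept in the denominators, reduce all the diagram estimates of \cite{Ma} to one short argument.

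\section{The perturbation expansion}

In this section we construct the approximate solution and state two estimates for its terms. Assuming these and the asymptotics of $n^{(1)}$, which are all proved in Section \ref{sec.count}, we prove Theorem \ref{th.main}.

\subsection{The approximation series and Feynman diagrams}
Trees are finite, rooted and planar, and each node has two children or none. Let $l(\Tr)$ be the number of branching nodes of $\Tr$, so that $\Tr$ has $l(\Tr)+1$ leaves.

\begin{defn}
If $\Tr$ is a single leaf, put $J_\Tr=\psi^{(0)}$. If the root of $\Tr$ has the subtrees $\Tr_1,\Tr_2$, put $J_\Tr=\B(J_{\Tr_1},J_{\Tr_2})$.

A \emph{marked tree} is a tree with one distinguished leaf. Its \emph{spine} is the set of branching nodes on the path from the root to that leaf. For $s\in[0,T]$ and $m\in\Z_L^d$, define $J_\Tr^{s,m}$ by the same recursion, but assign to the marked leaf the wave
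\[
g^{s,m}_k(t)=\mathbf 1_{t\ge s}\,\mathbf 1_{k=m}\,e^{(t-s)z(m)}.
\]
\end{defn}

Since $\nin$ has compact support, $J_{\Tr,k}$ vanishes unless $|k|\lesssim1$, and $J^{s,m}_{\Tr,k}$ vanishes unless $|k-m|\lesssim1$. Define
\begin{equation}\label{eq.nj}
\psi^{(l)}=\sum_{l(\Tr)=l}J_\Tr,\qquad \app=\sum_{l\le2N}\psi^{(l)},\qquad n^{(j)}(t,k)=\sum_{l+l'=2j}\E\,\psi^{(l)}_k(t)\overline{\psi^{(l')}_k(t)} .
\end{equation}
The recursion gives $\psi^{(j+1)}=\sum_{l+l'=j}\B(\psi^{(l)},\psi^{(l')})$. Hence $w=\psi-\app$ satisfies
\begin{equation}\label{eq.w}
w=\mathrm{Err}+\Lin w+\B(w,w),
\end{equation}
where
\[
\Lin f=2\B(\app,f),\qquad \mathrm{Err}=\sum_{\substack{l,l'\le2N\\ l+l'\ge2N}}\B(\psi^{(l)},\psi^{(l')}).
\]

\subsection{Estimates of the tree terms}

\begin{prop}\label{prop.trees}
Let $0\le t\le T$. The expectation $\E J_{\Tr,k}(t)\overline{J_{\Tr',k}(t)}$ vanishes if $l(\Tr)+l(\Tr')$ is odd. If $l(\Tr)+l(\Tr')=2l$, then
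\[
\big|\E J_{\Tr,k}(t)\overline{J_{\Tr',k}(t)}\big|\lesssim\big(\alpha^2\max(t,1)\log L\big)^l\log L\le\rho^{2l}\log L .
\]
\end{prop}

\begin{prop}\label{prop.marked}
Let $\Tr$ be a marked tree whose spine has at least $d+4$ nodes. For $0\le t\le T$ and all $k$,
\[
\sum_m\int_0^t\E\big|J^{s,m}_{\Tr,k}(t)\big|^2ds\lesssim L^{2d+9}\jb k^{-2d-6}\rho^{2l(\Tr)}.
\]
\end{prop}

\subsection{Bounding the error of the approximation}
We use the norms
\[
\|f\|=\sum_k\jb k\|f_k\|_{L^2(0,T)},\qquad\|f\|_\infty=\sum_k\|f_k\|_{L^\infty(0,T)} .
\]
Operator norms refer to $\|\cdot\|$.

\begin{lem}\label{lem.bilinear}
Both $\|\B(f,g)\|$ and $\|\B(f,g)\|_\infty$ are at most $\|f\|\|g\|$.
\end{lem}

\begin{proof}
Since $\jb{p+q}\le\jb p\jb q$, we have $\sum_k\jb k\|(f*g)_k\|_{L^1}\le\|f\|\|g\|$. The function $u\mapsto|k|e^{-\nu|k|^2u}$ on $(0,\infty)$ has $L^2$ norm at most $\nu^{-1/2}$ and supremum at most $\jb k$. Apply Young's inequality in \eqref{eq.B} and use \eqref{eq.param}.
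\end{proof}

\begin{thm}\label{th.app}
Let $M\ge1$, and let $N$ be large enough in terms of $d,\varepsilon,M$. Then
\[
\sup_k\sup_{t\le T}\E|w_k(t)|^2\lesssim L^{-2M}.
\]
Moreover, $\psi$ is smooth on $[0,T]$ outside an event of probability $O(L^{-M})$.
\end{thm}

\begin{proof}
\textbf{Step 1.} (The good event.) For an integer $K\ge d+4$ consider the random variables
\begin{gather*}
V=\sum_{l\le2N}\|\psi^{(l)}\|,\qquad\mathcal E=\sum_{\substack{l,l'\le2N\\ l+l'\ge2N}}\|\psi^{(l)}\|\|\psi^{(l')}\|,\\
H=\sum_{k,m}\jb k\jb m\big\|(\Lin^Kg^{s,m})_k(t)\big\|_{L^2_{s,t}([0,T]^2)} .
\end{gather*}
Proposition \ref{prop.trees} gives $(\E\|\psi^{(l)}\|^2)^{1/2}\lesssim L^{d+1}\rho^l$. The function $\Lin^Kg^{s,m}$ is a fixed linear combination of terms $J_\Tr^{s,m}$ with $K$ spine nodes, so $l(\Tr)\ge K$ in each of them. For given $k$, only $O(L^d)$ values of $m$ contribute to $H$, and they satisfy $\jb m\lesssim\jb k$. Apply Cauchy--Schwarz in $m$, Proposition \ref{prop.marked}, and $\sum_k\jb k^{-d-1}\lesssim L^d$. We obtain
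\[
\E V\lesssim L^{d+1},\qquad\E\mathcal E\lesssim L^{2d+2}\rho^{2N},\qquad\E H\lesssim L^{3d+5}\rho^K .
\]
The powers of $L$ displayed here do not depend on $K$ or $N$.

Put $a=4M+3d+5$. Using $\rho\le L^{-\varepsilon/3}$, first choose $K$ so that $L^{3d+5}\rho^K\le L^{-4a}$. Put $\Gamma=L^{a(K+2)}$, and then choose $N$ so that $L^{2d+2}\rho^{2N}\le\Gamma^{-4}$. By Markov's inequality, the event
\[
\mathcal G=\{V\le L^a,\ H\le L^{-3a},\ \mathcal E\le\Gamma^{-3}\}
\]
satisfies $\mathbb P(\mathcal G^c)\lesssim L^{-4M-2d-4}$.

\textbf{Step 2.} (Inverting $1-\Lin$ on $\mathcal G$.) Let $\|f\|\le1$ and $h=\Lin f$. By Lemma \ref{lem.bilinear}, $\|\Lin\|\le2V$ and $\|h\|_\infty\le2V$. By \eqref{eq.B},
\[
\Lin h=\sum_m\int_0^Tg^{s,m}F_m(s)\,ds,\qquad F_m=2i\alpha L^{-d/2}m_x(\app*h)_m,
\]
and $\|F_m\|_{L^2}\le2\jb m\|\app\|\|h\|_\infty\le4\jb mV^2$. Apply $\Lin^K$ to this formula; each Fourier mode of the result involves finitely many $m$. Cauchy--Schwarz in $s$ gives
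\[
\|\Lin^{K+2}f\|\le4V^2H\le\tfrac12 .
\]
Therefore $(1-\Lin)^{-1}=(1-\Lin^{K+2})^{-1}(1+\Lin+\dots+\Lin^{K+1})$ has norm at most $2^{K+3}L^{a(K+1)}\le\Gamma$.

\textbf{Step 3.} (Bootstrap on $\mathcal G$.) Let $T'\le T$ be smaller than the lifespan of the smooth solution, and let $x(T')$ be the norm $\|w\|$ computed on $[0,T']$. The operators above involve only the past, so their bounds hold on $[0,T']$. By \eqref{eq.w},
\[
x\le\Gamma(\Gamma^{-3}+x^2).
\]
This excludes the value $x=2\Gamma^{-2}$. Since $x$ is continuous and $x(0)=0$, we get $x<2\Gamma^{-2}$. Then \eqref{eq.w} and Lemma \ref{lem.bilinear} give, on $[0,T']$,
\[
\|w\|_\infty\le\mathcal E+(2V+x)x\le\Gamma^{-1}\le L^{-M}.
\]
In particular $\psi$ stays bounded. Hence it is smooth on all of $[0,T]$, and the last bound holds there.

\textbf{Step 4.} (The bad event.) By \eqref{eq.apriori}, $(\E|\psi_k|^4)^{1/2}\lesssim L^{d+2}$. By hypercontractivity and Proposition \ref{prop.trees}, $\E|\psi_{\mathrm{app},k}|^4\lesssim1$. Therefore
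\[
\E\big[|w_k|^2\mathbf 1_{\mathcal G^c}\big]\lesssim L^{d+2}\,\mathbb P(\mathcal G^c)^{1/2}\lesssim L^{-2M}.\qedhere
\]
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{th.main}]
\textbf{Step 1.} (The expansion.) We may take $M\ge1$. Theorem \ref{th.app} and the bound $\E|\psi_{\mathrm{app},k}|^2\lesssim1$ give $\E|\psi_k|^2=\E|\psi_{\mathrm{app},k}|^2+O(L^{-M})$. By Proposition \ref{prop.trees},
\[
\E|\psi_{\mathrm{app},k}|^2=\sum_{j\le N}n^{(j)}+O(\rho^{2N}\log L),\qquad |n^{(j)}|\lesssim\rho^{2j}\log L .
\]
For large $N$ this proves \eqref{eq.expansion}. Since $n^{(0)}\le\Cin$ and $\rho^2\log L\to0$, it also proves $\E|\psi_k|^2\le2\Cin$.

\textbf{Step 2.} (Sizes of the terms.) For $j\ge2$ and $1\le t\le T$, Proposition \ref{prop.trees} gives
\[
|n^{(j)}|\lesssim\alpha^2t\,L^{-\varepsilon(j-1)}(\log L)^{j+1},
\]
which implies \eqref{eq.higher}. Proposition \ref{prop.main} below gives \eqref{eq.full}, because $t^{2/3}\le L^{-\varepsilon/3}t$ for $t\ge L^\varepsilon$. It also shows that $n^{(1)}=0$ for $|k|>D$, which covers the second case of \eqref{eq.inertial}.

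\textbf{Step 3.} (The inertial range.) Let $|k|\le\epsilon_1l_d^{-1}$, so that $|k_x|\le\epsilon_1/c$. By Proposition \ref{prop.main}, both $t\K(\nin)(k)$ and the integral in \eqref{eq.full} are $O(|k_x|t)$. This gives the first case of \eqref{eq.inertial}.

If $\mu=0$, then $n^{(0)}=\nin$ and $\nu|k|^2t\le\epsilon_1^2$. The integral in \eqref{eq.full} thus differs from $t\K(\nin)(k)$ by at most $\epsilon_1^2t(|\K_+|+\frac12|\K_-|)$. Where the integrands in \eqref{eq.WKE} are nonzero, $p$ lies in a cube of side $D$ and $|k|,|k-p|\le D$. Lemma \ref{lem.volume}(1) therefore gives $|\K_+|\le\pi\Cin^2D^{d-1}$ and $|\K_-|\le2\pi\Cin^2D^{d-1}$. This proves the last assertion.
\end{proof}

\section{Lattice point counting and convergence results}\label{sec.count}

We prove Propositions \ref{prop.trees} and \ref{prop.marked} together in Sections \ref{sec.couples}--\ref{sec.upper}. In Section \ref{sec.main} we compute $n^{(1)}$.

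\subsection{Couples and Wick's theorem}\label{sec.couples}
Complex conjugation changes $J_{\Tr,k}$ into $J_{\Tr,-k}$, and $J^{s,m}_{\Tr,k}$ into $J^{s,-m}_{\Tr,-k}$. So we have to bound
\begin{align*}
\text{(A)}\qquad I&=\E\,J_{\Tr,k}(t)J_{\Tr',-k}(t),&S&:=\max(t,1),\\
\text{(B)}\qquad I&=\sum_m\int_0^t\E\,J^{s,m}_{\Tr,k}(t)J^{s,-m}_{\Tr,-k}(t)\,ds,&S&:=T.
\end{align*}
In both cases $t\le S$ and $1\le S\le L$. In case (A) we may assume $|k|\lesssim1$, and there is no spine.

Draw the two trees with their roots on top, and attach an extra \emph{root edge} above each root. Wick's theorem writes $I$ as a sum over pairings of the unmarked leaves. In case (B) we count the two marked leaves as one more pair. If the number of leaves is odd, then $I=0$. Otherwise there are $2l$ branching nodes and $l+1$ pairs. The case $l=0$ is trivial, so let $l\ge1$.

Fix a pairing. A \emph{decoration} assigns a wave number in $\Z^d_L$ to each edge, subject to three rules:
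\begin{itemize}
\item the root edges carry $k$ and $-k$;
\item at a branching node, the upper edge carries the sum of the two lower ones;
\item the edges of paired leaves carry opposite wave numbers, which lie in the support of $\nin$ if the leaves are unmarked.
\end{itemize}
Each branching node also has a time. The tops of the root edges have time $t$, unmarked leaves have time $0$, and marked leaves have time $s$. Times decrease downwards.

Unfolding \eqref{eq.B} and using \eqref{eq.cov}, the contribution of the pairing is a sum over decorations and an integral over times, including $s$ in case (B). The integrand is the product of the following factors:
\begin{itemize}
\item for each branching node, $i\alpha L^{-d/2}$ times the first component of the wave number of its upper edge;
\item for each unmarked pair, a value of $\nin$;
\item for each edge $e$, the factor $\exp\big((t'-t'')(i\Lambda(p)-\nu_e|p|^2)\big)$.
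\end{itemize}
In the last factor, $p$ is the wave number of $e$ and $t'\ge t''$ are the times of its ends. We have $\nu_e=\mu$ if $e$ ends at an unmarked leaf, and $\nu_e=\nu$ otherwise.

Split the domain of integration according to the order of the time variables. A pairing together with such an order is an \emph{ordered couple}. The number of ordered couples is bounded in terms of $l$, so it suffices to estimate the contribution $I_{\mathcal C}$ of one of them.

Number the branching nodes $1,\dots,2l$ by decreasing time; parents then precede their children. At node $j$, let $k_j=p_j+q_j$ be the upper wave number and $p_j,q_j$ the lower ones. On a spine, let $q_j$ belong to the edge leading to the marked leaf. An edge with no marked leaf below it carries a sum of boundedly many points of the support of $\nin$. Hence
\begin{equation}\label{eq.sizes}
|p_j|\lesssim1\ \text{ for all }j,\qquad
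\jb{k_j}\sim\begin{cases}\jb k&\text{on the spines},\\ 1&\text{elsewhere}.\end{cases}
\end{equation}

\subsection{An upper bound for the time integrals}
For $\tau\in\R$ put
\[
\omega_j=\sum_{j'\le j}\Omega_{k_{j'}}(p_{j'}),\qquad
W_j=\frac{|k_{j,x}|}{|\tau-\omega_j|+\jb{k_j}^2/S},\qquad
\Sigma(\tau)=L^{-dl}\sum_{\text{decorations}}\ \prod_{j=1}^{2l}W_j .
\]
Let $S_*=1$ in case (A) and $S_*=S$ in case (B).

\begin{lem}\label{lem.time}
We have
\[
|I_{\mathcal C}|\lesssim\alpha^{2l}S_*\int_\R\frac{\Sigma(\tau)}{|\tau|+1/S}\,d\tau .
\]
\end{lem}

\begin{proof}
Fix a decoration. The ordered times cut $[0,t]$ into consecutive intervals. An interval of length $u$ contributes $e^{u\zeta}$ to the product of the edge factors, where $\zeta$ is the sum of $i\Lambda(p)-\nu_e|p|^2$ over the edges spanning that interval. The time integral is therefore the convolution of the functions $\mathbf 1_{u>0}e^{u\zeta}$, evaluated at $t$. There are at least two intervals, and $\operatorname{Re}\zeta\le0$ on each. By Laplace inversion, the time integral equals
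\begin{equation}\label{eq.laplace}
\frac1{2\pi}\int_\R e^{t(1/S+i\tau)}\prod_{\text{intervals}}\frac1{1/S+i\tau-\zeta}\,d\tau .
\end{equation}
The exponential is bounded by $e$. We estimate the denominators, going down from time $t$.

On the top interval $\operatorname{Im}\zeta=\Lambda(k)+\Lambda(-k)=0$, so the denominator has modulus $\gtrsim|\tau|+1/S$. Passing node $j$ replaces its upper edge by its two lower ones, which adds $\Omega_{k_j}(p_j)$ to $\operatorname{Im}\zeta$. In case (B), passing the time $s$ removes two edges with opposite wave numbers and leaves $\operatorname{Im}\zeta$ unchanged. For the interval just below $s$ we simply bound the denominator from below by $1/S$. This produces the factor $S_*$.

On the interval just below node $j$ we thus have $\operatorname{Im}\zeta=\omega_j$. We claim that also
\[
1/S-\operatorname{Re}\zeta\gtrsim\jb{k_j}^2/S .
\]
Off the spines this follows from \eqref{eq.sizes}. On a spine $S=T$, and the edge carrying $q_j$ spans the interval and has $\nu_e=\nu$. So the left side is at least $(1+c^2|q_j|^2)/T$ by \eqref{eq.hyp}, and $|k_j-q_j|\lesssim1$. This proves the claim. Multiplying by the node factors and summing over decorations gives the lemma.
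\end{proof}

\subsection{Counting lattice points}
If $k_x=0$, then $I_{\mathcal C}=0$, because at least one root is a branching node and contributes the factor $\pm k_x$. So let $k_x\neq0$, and assume that a decoration exists.

\begin{lem}\label{lem.free}
A decoration is determined by $p_1,\dots,p_{2l}$, and $k_j$ is determined by $p_1,\dots,p_{j-1}$. There is a set of exactly $l$ nodes, called \emph{free}, such that at every other node $p_j$ is also determined by $p_1,\dots,p_{j-1}$.
\end{lem}

\begin{proof}
The upper edge of node $j$ is a root edge or a lower edge of an earlier node, and $q_j=k_j-p_j$. This proves the first sentence by induction.

Let $\pm y_1,\dots,\pm y_{l+1}$ be the wave numbers of the pairs. An edge $e$ carries the sum of the wave numbers of the leaves below it. This sum is $\sum_bv_b(e)y_b$, for a vector $v(e)\in\R^{l+1}$ that does not depend on the decoration. The two root edges have opposite vectors, which are nonzero because $k\ne0$. Let $\mathcal V_0$ be the line they span. Let $e_j$ be the edge carrying $p_j$, and put
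\[
\mathcal V_j=\mathcal V_{j-1}+\R\,v(e_j).
\]
By the same induction, $\mathcal V_j$ contains the vectors of all edges that touch the nodes $1,\dots,j$. So $\mathcal V_{2l}$ contains the vectors of all leaf edges, and $\mathcal V_{2l}=\R^{l+1}$.

The dimension rises from $1$ to $l+1$ in steps of at most one. Hence it rises at exactly $l$ nodes, which we call free. At any other node $v(e_j)\in\mathcal V_{j-1}$, so $p_j$ is a fixed linear combination of $k,p_1,\dots,p_{j-1}$.
\end{proof}

\subsection{Upper bounds of the tree terms}\label{sec.upper}

\begin{proof}[Proof of Propositions \ref{prop.trees} and \ref{prop.marked}]
The weight $W_j$ depends only on $p_1,\dots,p_j$. Define the \emph{cost} of node $j$ to be $\sup W_j$ if $j$ is not free, and $\sup L^{-d}\sum_{p_j}W_j$ if $j$ is free. The suprema and the sum run over values that occur in decorations. Sum over $p_{2l}$, then over $p_{2l-1}$, and so on. By Lemma \ref{lem.free}, $\Sigma(\tau)$ is at most the product of the costs.

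Since $|p_j|\lesssim1$, the variable $p_j$ takes $O(L^d)$ values. Thus
\begin{equation}\label{eq.crude}
\text{the cost of any node is}\ \lesssim\sup W_j\le\sup S/\jb{k_j}\le S .
\end{equation}
At a free node, $\omega_j=\omega_{j-1}+\Omega_{k_j}(p_j)$ with $\omega_0=0$, and $k_j$ and $\omega_{j-1}$ do not depend on $p_j$. So Lemma \ref{lem.lattice} applies:
\begin{equation}\label{eq.sharp}
\text{the cost of a free node is}\ \lesssim\log L .
\end{equation}
By \eqref{eq.sizes}, all $|\omega_j|$ are at most $Z=C\jb k^3$ for some constant $C\ge1$. We split the integral in Lemma \ref{lem.time} at $|\tau|=2Z$.

For $|\tau|>2Z$ we have $W_j\lesssim\jb k/|\tau|$ for every $j$, so $\Sigma(\tau)\lesssim(\jb k/|\tau|)^{2l}$. This region contributes $O(\alpha^{2l}S_*\jb k^{-4l})$ to $|I_{\mathcal C}|$. That is acceptable in both propositions; in case (B) note that $l\ge d+4$.

For $|\tau|\le2Z$ we use
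\[
\int_{|\tau|\le2Z}\frac{d\tau}{|\tau|+1/S}\lesssim\log(2+ZS)\lesssim\jb k\log L .
\]
Apply \eqref{eq.sharp} at the $l$ free nodes and \eqref{eq.crude} at the other $l$ nodes. This gives $\Sigma(\tau)\lesssim(S\log L)^l$. In case (A) we have $\jb k\lesssim1$, and Proposition \ref{prop.trees} follows.

In case (B) the two spines contain at least $2d+8$ nodes. At $2d+7$ of them we use instead the bound $S/\jb k$, which follows from \eqref{eq.crude} and \eqref{eq.sizes}. Then $\Sigma(\tau)\lesssim(S/\jb k)^{2d+7}(S\log L)^l$. Since $S_*=S=T\le L$, this region contributes at most a constant times
\[
L\cdot\jb k\log L\cdot(L/\jb k)^{2d+7}\rho^{2l}\le L^{2d+9}\jb k^{-2d-6}\rho^{2l}.
\]
This proves Proposition \ref{prop.marked}.
\end{proof}

\subsection{Asymptotics of the main term}\label{sec.main}

\begin{prop}\label{prop.main}
Assume that $D\le C_2l_d^{-1}$ and $1\le t\le T$. Then \eqref{eq.full} holds with the error term $O(\alpha^2t^{2/3})$, and $n^{(1)}(t,k)=0$ for $|k|>D$. Moreover, $\K_\pm(n^{(0)}(s))(k)=O(|k_x|)$ for $0\le s\le T$.
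\end{prop}

\begin{proof}
The assumption says that $\nu T\le C_2^2/D^2$, so $\nu t\lesssim1$. Write $n=\nin$ and $q=k-p$.

\textbf{Step 1.} (Wick's theorem.) We have
\[
n^{(1)}=\E|\psi^{(1)}_k|^2+2\operatorname{Re}\E\,\psi^{(2)}_k\overline{\psi^{(0)}_k},\qquad
\psi^{(1)}=\B(\psi^{(0)},\psi^{(0)}),\quad\psi^{(2)}=2\B(\psi^{(0)},\psi^{(1)}).
\]
Each expectation has three pairings. One of them pairs the two leaves of a copy of $\psi^{(1)}$. It forces the wave number of that copy to be zero, and contributes nothing because of the multiplier in \eqref{eq.B}. The other two pairings give equal contributions. We obtain
\begin{equation}\label{eq.n1}
n^{(1)}(t,k)=4\alpha^2k_x\iint_{0<r<s<t}L^{-d}\sum_{p\in\Z_L^d}\cos\big((s-r)\Omega_k(p)\big)F(r,s,p)\,dr\,ds,
\end{equation}
where
\begin{align*}
F&=k_x\,n(p)n(q)E_+-2q_x\,n(k)n(p)E_-,\\
E_+&=\exp\big(-\nu|k|^2(2t-s-r)-\mu(|p|^2+|q|^2)(s+r)\big),\\
E_-&=\exp\big(-\nu|k|^2(t-s)-\nu|q|^2(s-r)-\mu|p|^2(s+r)-\mu|k|^2(t+r)\big).
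\end{align*}
If $|k|>D$ or $k_x=0$, then $n^{(1)}$ and $\K_\pm$ vanish. So let $|k|\le D$ and $k_x\ne0$. Setting $r=s$ shows that the integral in \eqref{eq.full} equals
\begin{equation}\label{eq.target}
k_x\int_0^t\int F(s,s,p)\,\delta(\Omega_k(p))\,dp\,ds .
\end{equation}

\textbf{Step 2.} (From the sum to an integral.) As a function of $p$, the summand in \eqref{eq.n1} is supported in $|p|\le D/2$ and has $C^j$ norm $O(t^j)$ for every $j$. By Poisson summation, $L^{-d}\sum_p$ differs from $\int dp$ by $O((t/L)^j)$ for any $j>d$. Since $t\le L^{1-\varepsilon}$, we may take $j$ large and replace the sum by the integral, with a total error $O(\alpha^2)$.

\textbf{Step 3.} (Reflection.) Put $p=k/2+y$ and $q=k/2-y$. Since $\Omega_k$ is even in $y$, we may replace $F$ by its even part in $y$, both in the integral of Step 2 and in \eqref{eq.target}. Call this even part $G(r,s,y)$.

Write $n(p)E_-=f(p,q)$. The function $f$ is even in $p$ and in $q$ separately, and $-2q_x=-k_x+2y_x$. Hence
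\[
G=k_xG_1+|k|y_xG_2,\qquad
G_2=n(k)\,\frac{f(y+\frac k2,y-\frac k2)-f(y-\frac k2,y+\frac k2)}{|k|},
\]
where $G_1$ is the even part of $n(p)n(q)E_+-n(k)f(p,q)$. Both $G_1$ and $G_2$ are supported in $|y|\le D$ and bounded in $C^1_y$; for $G_2$ this follows from the mean value theorem. In the notation of Lemma \ref{lem.holder}, $[G]\lesssim1$. Each derivative in $r$ or $s$ gains a factor $O(\nu)=O(1/t)$ in this bound.

The same decomposition applies separately to the integrands of $\K_\pm(n^{(0)}(s))$, after one factor $k_x$ is taken out. Lemma \ref{lem.holder} therefore gives $\K_\pm(n^{(0)}(s))(k)=O(|k_x|)$.

\textbf{Step 4.} (Concentration on the resonant surface.) Define
\[
U(u,y)=\int_u^tG(s-u,s,y)\,ds,\qquad\Phi(\omega,y)=\int_0^t\cos(u\omega)\,U(u,y)\,du .
\]
Then $U(t,\cdot)=0$, and $[\partial_u^jU(u,\cdot)]\lesssim t^{1-j}$ for $j=0,1,2$. Two integrations by parts, and Fourier inversion for the even extension of $U$, give
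\[
[\Phi(\omega,\cdot)]\lesssim\min(t^2,\omega^{-2}),\qquad\int_\R\Phi(\omega,y)\,d\omega=\pi U(0,y).
\]
By Steps 2 and 3, $n^{(1)}=4\alpha^2k_x\int\Phi(\Omega_k,y)\,dy+O(\alpha^2)$. Now use the coarea formula, and apply Lemma \ref{lem.holder} to $\Phi(\omega,\cdot)$ for each fixed $\omega$:
\begin{align*}
k_x\int\Phi(\Omega_k,y)\,dy&=k_x\iint\Phi(\omega,y)\,\delta(\Omega_k-\omega)\,dy\,d\omega\\
&=k_x\iint\Phi(\omega,y)\,\delta(\Omega_k)\,dy\,d\omega+O\Big(\int_\R|\omega|^{1/3}\min(t^2,\omega^{-2})\,d\omega\Big)\\
&=\pi k_x\int U(0,y)\,\delta(\Omega_k)\,dy+O(t^{2/3}).
\end{align*}
The first term in the last line is $\pi$ times \eqref{eq.target}. Since $4\pi\alpha^2=1/\Tk$, the proof is complete.
\end{proof}

\appendix

\section{Estimates near the resonant surface}\label{sec.app}

Throughout this appendix $k_x\neq0$. In the variable $y=p-k/2$, a direct expansion gives
\begin{equation}\label{eq.Q}
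\Omega_k=Q(y)-b,\qquad Q(y)=3k_xy_x^2+2y_x\,k_\perp\cdot y_\perp+k_x|y_\perp|^2,\qquad b=\tfrac34k_x|k|^2 .
\end{equation}
Since $y\cdot\nabla Q=2Q$, every number other than $-b$ is a regular value of $\Omega_k$. In particular $0$ is a regular value.

\begin{lem}\label{lem.volume}
Let $R>0$, and let $I\subset\R$ be an interval.
\begin{enumerate}
\item In any cube of side $R$ parallel to the axes, the set $\{\Omega_k\in I\}$ has volume at most $\pi R^{d-2}|I|/|k_x|$.
\item We have
\[
\int_{|y|\le R,\ \Omega_k\in I}\big(|k_x|+|k||y_x|\big)\,dy\lesssim_R|I| .
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $d\ge3$, we can choose two coordinates $y'\in\R^2$ of $y_\perp$ and fix all the others. Then $\Omega_k=k_x|y'-y'_0|^2+\text{const}$ for some $y_0'$. The condition $\Omega_k\in I$ confines $y'$ to an annulus or a disc of area at most $\pi|I|/|k_x|$. Integrate over the other $d-2$ coordinates.

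(2) The term $|k_x|$ is covered by (1). So is the term $|k||y_x|$ on the region $|y_x||k_\perp|\le2R|k_x|$, where $|k||y_x|\le3R|k_x|$.

In the remaining region fix $y_x$, and let $e=(0,k_\perp)/|k_\perp|$. On $|y|\le R$,
\[
|\partial_eQ|=\big|2y_x|k_\perp|+2k_x\,y\cdot e\big|\ge|y_x||k_\perp|\ge\tfrac23|k||y_x| .
\]
So each line parallel to $e$ meets the domain of integration in length at most $\frac32|I|/(|k||y_x|)$. Integrate over the other $d-1$ directions.
\end{proof}

\begin{lem}\label{lem.lattice}
Let $L\ge2$, $1\le S\le L$ and $\gamma=\jb k^2/S$. Uniformly in $k\in\R^d$ and $\sigma\in\R$,
\[
L^{-d}\sum_{p\in\Z_L^d,\ |p|\le R}\frac{|k_x|}{|\Omega_k(p)-\sigma|+\gamma}\lesssim_R\log L .
\]
\end{lem}

\begin{proof}
On the cube $[-R-1,R+1]^d$ we have $|\nabla_p\Omega_k|\lesssim\jb k^2$. Across a lattice cell, $\Omega_k$ therefore varies by $O(\jb k^2/L)=O(\gamma)$, and the denominator varies by a bounded factor. So the left side is at most a constant times the corresponding integral over the cube.

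On the cube, the values of $\Omega_k$ lie in an interval of length $O(\jb k^2)=O(S\gamma)$. By Lemma \ref{lem.volume}(1), the image of the measure $|k_x|\,dp$ under $\Omega_k$ has bounded density. The integral is thus
\[
\lesssim\int_{|\omega|\lesssim S\gamma}\frac{d\omega}{|\omega|+\gamma}\lesssim\log(2+S).\qedhere
\]
\end{proof}

\begin{lem}\label{lem.holder}
Let $G=k_xG_1+|k|y_xG_2$, where $G_1,G_2$ are smooth and supported in $|y|\le D$. Let $[G]$ be the infimum of $\|G_1\|_{C^1}+\|G_2\|_{C^1}$ over such representations. For $\omega\ne-b$ put $h_G(\omega)=\int G\,\delta(\Omega_k-\omega)\,dy$. Then
\[
|h_G(\omega)|\lesssim[G],\qquad|k_x|\,|h_G(\omega)-h_G(0)|\lesssim|\omega|^{1/3}[G].
\]
\end{lem}

\begin{proof}
The function $h_G$ is smooth away from $-b$. Letting $I$ shrink to a point in Lemma \ref{lem.volume}(2) gives
\begin{equation}\label{eq.sup}
|h_G(\omega)|\lesssim\sup|G_1|+\sup|G_2| .
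\end{equation}
This proves the first bound. Since $Q$ is homogeneous of degree two, for $\kappa>0$ and $\sigma\neq0$ we have
\[
\int G(y)\,\delta(Q-\kappa^2\sigma)\,dy=\kappa^{d-2}\int G(\kappa y)\,\delta(Q-\sigma)\,dy .
\]
Differentiating at $\kappa=1$ with $\sigma=b+\omega$ gives
\[
2(b+\omega)h_G'(\omega)=h_{\widetilde G}(\omega),\qquad\widetilde G=(d-2)G+y\cdot\nabla G .
\]
The function $\widetilde G$ has the same form as $G$, with coefficients bounded by a constant times $\|G_1\|_{C^1}+\|G_2\|_{C^1}$. So \eqref{eq.sup} yields $|h_G'(\omega)|\lesssim[G]/|b|$ for $|\omega|\le|b|/2$. Together with the first bound, this gives
\[
|h_G(\omega)-h_G(0)|\lesssim\min\big(1,|\omega|/|b|\big)[G]\le\big(|\omega|/|b|\big)^{1/3}[G].
\]
Finally, $|b|\ge\frac34|k_x|^3$ by \eqref{eq.Q}.
\end{proof}

\end{document}
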